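\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\EExt}{\mathscr{E}xt}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\db}{\bar\partial}
\newcommand{\hF}{\hat F}
\newcommand{\hX}{\hat X}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\AAA}{\mathscr{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Chern--Weil Integrals and $L^2$-Cohomology of Reflexive Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
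Let $F$ be a reflexive sheaf on a compact K\"ahler threefold, with a Hermitian--Yang--Mills metric whose curvature grows at most quadratically at the singular points. We compute the integral of its third Chern character form. This falls short of $\ch_3(F)$ by a positive rational number for each singular point, and we give the number explicitly in terms of a filtration of $\EExt^1(F,\OO_X)$. We also show that the $L^2$ Dolbeault complex is quasi-isomorphic to a 2-term complex, made of $F$ and a nonzero sheaf of finite length, and we deduce an index formula.
\end{abstract}

\maketitle

\section{Introduction}

Bando and Siu \cite{BS} extended the Donaldson--Uhlenbeck--Yau theorem to reflexive sheaves: a stable reflexive sheaf $F$ on a compact K\"ahler manifold $X$ carries a Hermitian--Yang--Mills (HYM) metric $H$ with square integrable curvature on its locally free locus. The first two Chern forms of $H$ represent $c_1(F)$ and $c_2(F)$; see \cite{BS, SW}. In degree three, Chern--Weil theory breaks down. For example, a reflexive sheaf of rank two on $\PP^3$ has no third Chern form, whereas Hartshorne \cite{Ha} showed that $c_3(F)$ is the length of $\EExt^1(F,\OO)$. This leaves two basic questions on a threefold. What is the integral of the third Chern character form of $H$? And what does the $L^2$ Dolbeault cohomology of $(F,H)$ compute?

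Much is now known about $H$ near a singular point. Its tangent cone was identified in homogeneous cases by Jacob--S\'a Earp--Walpuski \cite{JSW} and Chen--Sun \cite{CS3}, and in general by Chen--Sun \cite{CS1,CS2}. For connections that approach a smooth cone at a polynomial rate, Wang \cite{Wa} and Gutwein--Wang \cite{GW} computed the indicial roots and the index of the deformation operator on the adjoint bundle. Chen \cite{Ch} developed a local third Chern class in rank two. There is also a large literature on $L^2$ Dolbeault cohomology when the space is singular, rather than the sheaf \cite{PS,OV,Ru}. As far as we know, neither question has been answered: the first in rank at least three, and the second in any rank at least two.

In this article we answer both questions, in every rank, for singularities with a smooth tangent cone and no bubbling. No rate of convergence to the cone is assumed. The answers come from a family of 2-term complexes $F_s$, $0<s<3$, on which the derived dual acts by $s\mapsto 3-s$. Each $F_s$ consists of $F$ and the dual of a quotient of $\EExt^1(F,\OO_X)$. Complexes of this shape were studied by Lo \cite{Lo}, in connection with PT-stability and its dual. They enter here in two ways.

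First, the Riemann--Roch integral of $H$ is not the Euler characteristic of any one of the $F_s$, but an average of all of them against a quadratic spline. This gives the Chern--Weil formula. The correction term is not determined by the tangent cone (Example \ref{ex-cone}), so it cannot be read off from an eta invariant of the link as in \cite{APS}.

Second, the maximal and minimal $L^2$ Dolbeault complexes compute the hypercohomology of $F_2$ and $F_1$, apart from a borderline case. In particular, the $L^2$ Dolbeault lemma fails at every singular point that we consider.

We do not treat singular points at which curvature concentrates along rays of the tangent cone. For those points the two questions remain open.

\subsection{Statements of main results}

Let $(X,\omega)$ be a compact K\"ahler threefold and $F$ a reflexive sheaf on $X$. It is locally free off a finite set $S$, which we take to be minimal. Let $H$ be a smooth Hermitian metric on $F|_{X\setminus S}$, with curvature $R_H$. We say that $H$ is \emph{conical} if, near each $x\in S$, it is HYM and $|R_H|=O(r^{-2})$, where $r$ is the distance to $x$. For the Bando--Siu metric, this is an algebraic condition on the germs of $F$ (condition C2$'$ in Section \ref{sec-conical}).

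In Section \ref{sec-complexes} we construct an increasing family of sheaves $T_s$, $0\leq s<3$, of finite length and supported on $S$. Informally, $T_s$ consists of those classes in $H^1$ of a punctured neighbourhood of $S$ that grow no faster than $r^{-s}$. It is the first cohomology sheaf of $F_s$. Let $b$ be the threefold convolution of the indicator function of $[0,1]$:
\[
b(s)=\tfrac12 s^2 \ \text{ on } [0,1],\qquad \tfrac34-(s-\tfrac32)^2\ \text{ on }[1,2],\qquad \tfrac12(3-s)^2\ \text{ on }[2,3].
\]
Write $\ell_x$ for the length of $\EExt^1(F,\OO_X)_x$, and $X_\rho$ for the complement of the coordinate balls of radius $\rho$ around $S$.

\begin{theorem}\label{thm-CW}
Suppose $H$ is conical. Then
\[
\lim_{\rho\to0}\int_{X_\rho}\ch_3(F,H)=\int_X\ch_3(F)-\sum_{x\in S}\delta_x(F),\qquad
\delta_x(F)=\int_0^3\ell(T_{s,x})\,b(s)\,ds .
\]
The number $\delta_x(F)$ is rational and depends only on the germ of $F$ at $x$. It satisfies
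\[
0<\delta_x(F)<\ell_x,\qquad \delta_x(F)+\delta_x(F^\ast)=\ell_x .
\]
\end{theorem}

Thus the usual Chern--Weil formula for $\ch_3$ holds for a conical metric if and only if $F$ is locally free. In rank two we have $F\cong F^\ast$ locally, so $\delta_x=\ell_x/2$, in agreement with Hartshorne's formula.

Let $\LL^q$ be the sheaf on $X$ of $F$-valued $(0,q)$-forms $\alpha$ such that $\alpha$ and $\db\alpha$ are locally square integrable for $\omega$ and $H$. Here $\db$ is taken in the sense of distributions on $X\setminus S$. Write $H^q_{\max}$ for the cohomology of $\Gamma(X,\LL^\bullet)$, and $T_{2-}$ for the union of the $T_s$ with $s<2$.

\begin{theorem}\label{thm-L2}
Suppose $H$ is conical. Then the only cohomology sheaves of $\LL^\bullet$ are $F$ in degree $0$ and a sheaf $T$ in degree $1$. We have $T_{2-}\subset T\subset T_2$, and $T_x\neq0$ for every $x\in S$. If $T_{2-}=T_2$, then $\LL^\bullet$ is quasi-isomorphic to $F_2$. In all cases $H^q_{\max}=H^q(X,F)$ for $q=0,3$, and there is an exact sequence
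\[
0\to H^1(X,F)\to H^1_{\max}\to\bigoplus_{x\in S}T_x\to H^2(X,F)\to H^2_{\max}\to0 .
\]
\end{theorem}

The minimal extension of $\db$ and the index formula are treated in Corollary \ref{coro-index}.

\subsection{Notation}

We write $F^\ast$ for the dual sheaf, $E^\vee$ for the derived dual of a complex $E$, and $\ell(\cdot)$ for length. The rank of $F$ is $n$. Chern classes of coherent sheaves lie in rational cohomology, and we use the Riemann--Roch theorem for them as in \cite{Le}.

Let $j:X\setminus S\to X$ be the inclusion, $\pi:\hX\to X$ the blow-up of $S$, and $D=\sum_x D_x$ the exceptional divisor. When working at one point $x$ we drop it from the notation. We then use holomorphic coordinates $z$ on a small ball $B$, centred at $x$ and with $\omega(x)$ standard, and put $r=|z|$. We write $p$ for the projections of $\CC^3\setminus0$ and of $\hat B=\pi^{-1}(B)$ to $D=\PP^2$. Local coordinates $(t,w)$ on $\hat B$ are of the form $z=t(1,w_1,w_2)$, up to a permutation. The dilation $z\mapsto\rho z$ is denoted $m_\rho$.

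\section{Conical singularities on threefolds}\label{sec-conical}

Fix $x\in S$. An \emph{optimal extension} of $F$ is a reflexive sheaf $\hF$ on $\hat B$, equal to $F$ off $D$, such that the Harder--Narasimhan slopes of $\hF|_D$ differ by less than $1$. Optimal extensions exist \cite{CS1}. Choose one, together with a Harder--Narasimhan--Seshadri filtration
\[
0=E_0\subset E_1\subset\dots\subset E_m=\hF|_D .
\]
The quotients $Q_i=E_i/E_{i-1}$ are stable and torsion-free, with slopes
\begin{equation}\label{eq-opt}
\mu_1\geq\dots\geq\mu_m>\mu_1-1 .
\end{equation}
Let $h_i$ be a Hermitian--Einstein metric on the bundle $Q_i^{\ast\ast}$ for the Fubini--Study form. On $\CC^3\setminus 0$, put
\[
C=\bigoplus_i p^\ast Q_i^{\ast\ast},\qquad H_C=\bigoplus_i r^{2\mu_i}p^\ast h_i .
\]
The Chern connection $\nabla^C$ of $H_C$ is invariant under dilations, and its mean curvature for the flat metric is zero. Consider the following conditions at $x$.
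\begin{itemize}
\item[C1.] Near $x$, the endomorphism $\sqrt{-1}\Lambda_\omega R_H$ is a constant multiple of the identity, and $|R_H|$ is square integrable.
\item[C2.] $|R_H|=O(r^{-2})$.
\item[C2$'$.] Every $Q_i$ is locally free.
\end{itemize}
So $H$ is conical when C1 and C2 hold at every point of $S$. We rely on two known results.

\begin{theorem}\label{thm-known}
Assume \textup{C1}.
\begin{enumerate}
\item[(a)] \textup{(Bando--Siu \cite{BS})} Holomorphic sections of $F$ and $F^\ast$ near $x$ have locally bounded norm.
\item[(b)] \textup{(Chen--Sun \cite{CS2})} Every tangent cone of the Chern connection $\nabla^H$ at $x$ is gauge equivalent to $\nabla^C$. Its bubbling cycle is the cone over the zero-cycle of $\bigoplus_i Q_i^{\ast\ast}/Q_i$.
\end{enumerate}
\end{theorem}

Convergence to a tangent cone is smooth away from the bubbling cycle and the singularities of the cone \cite{Ti}. Hence, given C1, the conditions C2 and C2$'$ are equivalent. When they hold, we also have:
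\begin{itemize}
\item[C3.] Every sequence $\rho_j\to0$ has a subsequence along which $m_{\rho_j}^\ast\nabla^H$ converges to $\nabla^C$, up to unitary isomorphisms, smoothly on compact subsets of $\CC^3\setminus0$.
\end{itemize}

From now on $H$ is conical. Then $\hF|_D$ is locally free, hence so is $\hF$. We glue the chosen extensions to a vector bundle $\hF$ on $\hX$.

Call a local holomorphic frame $e_1,\dots,e_n$ of $\hF$ \emph{adapted} if each $E_i$ is spanned by some of the $e_a|_D$. Put $\mu(a)=\mu_i$ if $e_a|_D$ lies in $E_i$ and not in $E_{i-1}$. For $s\in\mathbb R$, let $\hF_s$ be the bundle on $\hX$ that equals $F$ off $D$ and has local frames
\[
t^{-\lfloor s+\mu(a)\rfloor}e_a,\qquad a=1,\dots,n .
\]
Under a change of adapted frame, the coefficient of $e_c$ in the new $e_a$ is divisible by $t$ whenever $\mu(c)<\mu(a)$. Together with \eqref{eq-opt}, this shows that $\hF_s$ is well defined. The family increases with $s$, and $\hF_{s+1}=\hF_s(D)$.

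We call $s$ \emph{critical} if $s+\mu_i\in\ZZ$ for some $i$ and some point of $S$. Put $G_s=\hF_s/\hF_{s-\varepsilon}$ for small $\varepsilon>0$. On $D_x$, this is an iterated extension of the bundles $Q_i(-k)$ with $k=s+\mu_i\in\ZZ$. These are stable of slope $-s$. By stability and Serre duality,
\begin{equation}\label{eq-van}
H^0(G_s)=0\ \text{ for } s>0,\qquad H^2(G_s)=0\ \text{ for } s<3 .
\end{equation}

\section{A family of 2-term complexes}\label{sec-complexes}

Put $F_s=R\pi_\ast\hF_s$ and $T_s=R^1\pi_\ast\hF_s$. The sheaf $T_s$ has finite length and is supported on $S$.

\subsection{Cohomology sheaves and duals}

\begin{lemma}\label{lem-coh}
Let $0\leq s<3$. Then $\pi_\ast\hF_s=F$ and $R^q\pi_\ast\hF_s=0$ for $q\geq2$. The restriction map $T_s\to R^1j_\ast j^\ast F$ is injective. For $s>0$ and small $\varepsilon>0$ there is an exact sequence
\[
0\to T_{s-\varepsilon}\to T_s\to H^1(G_s)\to0,
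\]
and $h^1(G_s)=-\chi(G_s)$.
\end{lemma}

\begin{proof}
Let $V$ be any vector bundle on $\hat B$. The sheaf $(\pi_\ast V)^{\ast\ast}/\pi_\ast V$ has finite length. So a holomorphic section of $V$ on $\hat B\setminus D$ is multiplied into $\pi_\ast V$ by a power of the maximal ideal, and is therefore meromorphic along $D$.

For $s'>s$, the quotient $\hF_{s'}/\hF_s$ is filtered by sheaves $G_\sigma$ with $\sigma>0$, so it has no sections by \eqref{eq-van}. Hence $\pi_\ast\hF_s=\pi_\ast\hF_{s'}$, and $T_s\to T_{s'}$ is injective. By the first paragraph, $\pi_\ast\hF_s=j_\ast j^\ast F=F$.

A class in $T_s$ is represented by an extension of $\OO$ by $\hF_s$ near $D$. If the extension splits off $D$, the splitting is meromorphic. The class then dies in some $T_{s'}$, and so it is zero.

Each $\hF_s/\hF_s(-kD)$ is filtered by sheaves $G_\sigma$ with $\sigma<3$, so it has no $H^2$. The theorem on formal functions gives $R^q\pi_\ast\hF_s=0$ for $q\geq 2$. The last assertion follows from \eqref{eq-van} and the long exact sequence of $\hF_{s-\varepsilon}\subset\hF_s$.
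\end{proof}

The bundle $\hF^\ast$ is an optimal extension of $F^\ast$, with graded pieces $Q_i^\ast$. We use it to define $(F^\ast)_s$ and $T_s(F^\ast)$. The second half of the next proof, in which we dualise the canonical triangle of a 2-term complex, follows \cite[Lemma 3.3]{Lo}.

\begin{lemma}\label{lem-dual}
Let $s\in(0,3)$ be non-critical. Then $F_s^\vee\cong(F^\ast)_{3-s}$, and there is an exact sequence
\[
0\to T_{3-s}(F^\ast)\to\EExt^1(F,\OO_X)\to\EExt^3(T_s,\OO_X)\to0 .
\]
\end{lemma}

\begin{proof}
For $y\notin\ZZ$ we have $\lfloor3-y\rfloor=2-\lfloor y\rfloor$. Comparing frames, we get $(\hF^\ast)_{3-s}=(\hF_s)^\ast(2D)$. The relative canonical bundle of $\pi$ is $\OO(2D)$, so Grothendieck duality gives the isomorphism. Dualising the triangle $F\to F_s\to T_s[-1]$ gives
\[
\EExt^3(T_s,\OO_X)[-2]\to F_s^\vee\to F^\vee .
\]
By Lemma \ref{lem-coh} for $F^\ast$, the middle term has cohomology $T_{3-s}(F^\ast)$ in degree $1$ and none in degree $2$. Now take the long exact sequence.
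\end{proof}

\begin{remark}
Suppose $X$ is projective and $F$ is $\mu$-stable, with coprime rank and degree. Lemma \ref{lem-dual} then shows that $F_s[1]$ is a point of the moduli space in \cite[Theorem 1.2]{Lo}.
\end{remark}

\begin{coro}\label{coro-delta}
Let $x\in S$. Then $T_{s,x}\neq0$ for some $s<2$. The number $\delta_x(F)$ is rational, $0<\delta_x(F)<\ell_x$, and $\delta_x(F)+\delta_x(F^\ast)=\ell_x$. Moreover, with $\beta(\sigma)=\int_\sigma^3b(s)\,ds$,
\begin{equation}\label{eq-delta}
\delta_x(F)=\ell(T_{0,x})+\sum_{0<\sigma<3}h^1(D_x,G_\sigma)\,\beta(\sigma).
\end{equation}
\end{coro}

\begin{proof}
Formula \eqref{eq-delta} follows from Lemma \ref{lem-coh}. It shows that $\delta_x(F)$ is rational, because critical values are rational. The duality formula follows from Lemma \ref{lem-dual} and $b(s)=b(3-s)$.

Suppose every $Q_i$ has rank one. By \eqref{eq-opt}, after twisting $\hF$ by a multiple of $D$, its restriction to $D$ is trivial. Then $R^1\pi_\ast\hF(-D)=0$ by formal functions, so a frame on $D$ extends to a neighbourhood of $D$. This makes $F$ free at $x$, a contradiction.

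So some $Q_i$ has rank at least two. Let $Q$ be its twist of slope $-\sigma$, with $\sigma\in[1,2)$. Riemann--Roch reads
\[
\chi(Q)=\mathrm{rk}(Q)\bigl(\tfrac12(\sigma-1)(\sigma-2)-\Delta\bigr),
\]
where $\Delta$ is the normalised discriminant. By stability, $\mathrm{rk}(Q)^2(1-2\Delta)=\chi(Q,Q)\leq1$, so $\Delta>0$ and $\chi(Q)<0$. All stable factors of $G_\sigma$ have $\chi\leq0$ by \eqref{eq-van}. Hence $h^1(D_x,G_\sigma)>0$, so $T_{\sigma,x}\neq0$ and $\delta_x(F)>0$. The same holds for $F^\ast$, which gives $\delta_x(F)<\ell_x$.
\end{proof}

\subsection{Averaging the Euler characteristic}

Let $\iota:D_x\to\hX$ be the inclusion. For a class $\alpha$ on $D_x$ and a power series $f$ without constant term, we write $\alpha\, f(D)$ for $\iota_\ast\bigl(\alpha\cdot\iota^\ast(f(D)/D)\bigr)$. Define
\begin{equation}\label{eq-kappa}
\kappa=\ch(\hF)+\sum_{x,i}\ch(Q_i)\,(e^{\mu_iD}-1)\ \in H^\ast(\hX,\mathbb Q),
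\end{equation}
where $Q_i$ and $\mu_i$ depend on $x$. This is the parabolic Chern character of the family $\hF_s$. Iyer and Simpson \cite{IS} express such characters as averages over one period. We need an average over three periods, chosen to cancel the Todd class of the blow-up. (Splines play a similar role in \cite{DPV}.)

\begin{pro}\label{pro-average}
We have $\displaystyle\int_{\hX}\kappa_3=\int_X\ch_3(F)-\sum_{x\in S}\delta_x(F)$.
\end{pro}

\begin{proof}
The Chern character of $\iota_\ast Q_i(-k)$ is $\ch(Q_i)(e^{kD}-e^{(k-1)D})$. For $s'\ll0$, the quotients $\hF/\hF_{s'}$ and $\hF_s/\hF_{s'}$ are filtered by such sheaves. Summing, we get
\begin{equation}\label{eq-chs}
\ch(\hF_s)=\ch(\hF)+\sum_{x,i}\ch(Q_i)\,(e^{\lfloor s+\mu_i\rfloor D}-1).
\end{equation}

For small real $y\neq0$, expanding the periodic function $v\mapsto e^{(\lfloor v\rfloor-v)y}$ in a Fourier series gives
\[
e^{\lfloor v\rfloor y}=\sum_{k\in\ZZ}\frac{1-e^{-y}}{\zeta_k}\,e^{\zeta_kv},\qquad \zeta_k=y+2\pi\sqrt{-1}\,k,
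\]
with convergence in $L^2_{\mathrm{loc}}$. Also $\int b(s)e^{\zeta_ks}ds=((e^y-1)/\zeta_k)^3$. So when we put $v=s+\mu$ and integrate against $b$, the term with $k\neq0$ contributes $O(y^4k^{-4})$. Hence
\[
\int_0^3e^{\lfloor s+\mu\rfloor y}\,b(s)\,ds=e^{\mu y}\Phi(y)+O(y^4),\qquad
\Phi(y)=\frac{1-e^{-y}}{y}\Bigl(\frac{e^y-1}{y}\Bigr)^3 .
\]
Since $D^4=0$ and $\ch(\hF)|_{D_x}=\sum_i\ch(Q_i)$, it follows from \eqref{eq-chs} that
\[
\int_0^3\ch(\hF_s)\,b(s)\,ds=\kappa\cdot\Phi(D).
\]

The total Chern class of $\hX$ is $\pi^\ast c(X)\,(1+D)(1-D)^3$. Therefore $\td(\hX)\,\Phi(D)=\pi^\ast\td(X)$, and Riemann--Roch gives
\[
\int_0^3\chi(\hX,\hF_s)\,b(s)\,ds=\int_X\pi_\ast\kappa\cdot\td(X).
\]
By Lemma \ref{lem-coh}, the left side is $\chi(X,F)-\sum_x\delta_x(F)$. The classes $\pi_\ast\kappa$ and $\ch(F)$ agree on $X\setminus S$, so they agree on $X$ below the top degree. The right side is therefore $\chi(X,F)-\int_X\ch_3(F)+\int_{\hX}\kappa_3$.
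\end{proof}

\section{Comparison with a model metric}

In this section we work at one point $x\in S$. Fix a $C^\infty$ isomorphism $\hF|_{\hat B}\cong\bigoplus_ip^\ast Q_i$ whose restriction to $D$ splits the filtration $E_\bullet$. Off $D$ it identifies $F$ with $C$ as a smooth bundle. We may thus regard $H_C$ and $\nabla^C$ as a metric and a connection on $F$, although $\nabla^C$ need not be compatible with its holomorphic structure. Put
\[
H_0=\bigoplus_i|\log r|^{2i}\,r^{2\mu_i}p^\ast h_i ,
\]
and let $\nabla^{H_0}$ be its Chern connection for the holomorphic structure of $F$.

\subsection{Growth of the metric}

The comparison with a model by the maximum principle follows the method of \cite{JSW,CS3}.

\begin{lemma}\label{lem-model}
\begin{enumerate}
\item[(a)] In an adapted frame, $H_C$ is locally uniformly equivalent to the metric for which the $e_a$ are orthogonal of length $|t|^{\mu(a)}$.
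\item[(b)] Identify $m_\rho^\ast F$ with $m_\rho^\ast C=C$, and apply the automorphism $N_\rho=\bigoplus_i\rho^{\mu_i}|\log\rho|^i$. Then $m_\rho^\ast H_0$ and $m_\rho^\ast\nabla^{H_0}$ converge to $H_C$ and $\nabla^C$ as $\rho\to0$, smoothly on compact subsets of $\CC^3\setminus0$.
\item[(c)] $r^2|\Lambda_\omega R_{H_0}|_{H_0}\to0$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrix relating an adapted frame to a smooth frame of $\bigoplus p^\ast Q_i$ is block triangular on $D$, and so is its inverse. The entries that lower the slope are therefore $O(r)$. By \eqref{eq-opt}, all entries stay bounded after weighting by the factors $r^{\mu_i}$.

(b) The statement for the metric is immediate. The $\db$-operator of $\hF$ has the form $\bigoplus\db_{Q_i}+p^\ast\gamma+a$. Here the block $\gamma_{ik}:Q_k\to Q_i$ vanishes unless $i<k$, and $a$ is a smooth $(0,1)$-form on $\hat B$ whose pullback to $D$ is zero. Thus $m_\rho^\ast a=O(\rho)$ with all derivatives on compact sets. Conjugation by $N_\rho$ multiplies the $(i,k)$ block by $\rho^{\mu_i-\mu_k}|\log\rho|^{i-k}$. This factor tends to $0$ when $i<k$, and by \eqref{eq-opt} it is $o(\rho^{-1})$ for all $i,k$. So the $\db$-operators converge, and hence so do the Chern connections.

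(c) This follows from (b), since $\rho^{-2}m_\rho^\ast\omega$ tends to the flat metric.
\end{proof}

\begin{lemma}\label{lem-max}
Let $V$ be a Hermitian holomorphic bundle on $B\setminus x$ with $r^2|\Lambda_\omega R_V|\to0$. Let $\sigma$ be a holomorphic section with $|\sigma|=O(r^{-N})$ for some $N$, and put $M(\rho)=\max_{r=\rho}|\sigma|$. Then there is a function $\eta$, with $\eta(\rho)\to0$ as $\rho\to0$, such that
\[
M(\rho')\leq M(\rho)\,(\rho/\rho')^{\eta(\rho)}\qquad\text{for all small }\rho\text{ and all }\rho'\leq\rho .
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the Laplacian of $\omega$. By the Bochner formula, there is $\eta(\rho)\to0$ such that $\Delta\log|\sigma|\geq-\eta(\rho)r^{-2}$ on $0<r\leq\rho$, off the zeros of $\sigma$. For small $r$ we have $\Delta\log r\geq r^{-2}$ and $\Delta r^{-1}\leq0$. So for $\varepsilon>0$ the function
\[
\log|\sigma|+\eta(\rho)\log r-\varepsilon/r
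\]
is subharmonic, and it tends to $-\infty$ at $x$. Apply the maximum principle and let $\varepsilon\to0$.
\end{proof}

\begin{coro}\label{coro-compare}
For every $\varepsilon>0$ there is a constant $c$ with
\[
c^{-1}r^{\varepsilon}H_0\leq H\leq c\,r^{-\varepsilon}H_0
\]
near $x$, and the same holds with $H_C$ in place of $H_0$. The bundles $\hF_s$, and hence $T_{s,x}$ and $\delta_x(F)$, depend only on the germ of $F$.
\end{coro}

\begin{proof}
For $N\gg0$, each $t^Ne_a$ is locally a combination of pullbacks of sections of $F$, with holomorphic coefficients. The same holds for the dual frame. By Theorem \ref{thm-known}(a), the identity map $(F,H_0)\to(F,H)$ and its inverse therefore have norm $O(r^{-N'})$ for some $N'$. Both are holomorphic sections of bundles to which Lemma \ref{lem-max} applies, by C1 and Lemma \ref{lem-model}(c). This gives the inequalities for $H_0$. The metrics $H_0$ and $H_C$ differ only by powers of $|\log r|$.

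By Lemma \ref{lem-model}(a), it follows that $\hF_s$ consists of the holomorphic sections off $D$ whose $H$-norm is locally $O(r^{-s-\varepsilon})$ for all $\varepsilon>0$. This description does not involve $\hF$, while the definition of $\hF_s$ does not involve $H$ or $\omega$.
\end{proof}

\subsection{The Chern--Simons term}

For two connections on a bundle over the sphere $r=\rho$, let $\cs_\rho(\nabla,\nabla')$ be the integral of the Chern--Simons form transgressing $\ch_3(\nabla)-\ch_3(\nabla')$. It is additive, continuous in the connections, and natural under isomorphisms. If $g$ is an automorphism of the bundle, then $\cs_\rho(g^\ast\nabla,\nabla)$ is, up to sign, the integral of $\ch_3$ over the mapping torus of $g$. So it lies in $\frac16\ZZ$ and depends only on the homotopy class of $g$.

The tangent cone determines the limit of the Chern--Simons term only up to this ambiguity. To remove the ambiguity we use the following fact from linear algebra.

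\begin{lemma}\label{lem-polar}
Let $V$ be a Hermitian vector space of dimension $n$, and let $g_j\in GL(V)$. Suppose there are numbers $c_{k,j}>0$ such that $c_{k,j}\bigwedge^kg_j\to\varphi_k\neq0$ for $k=1,\dots,n$. Then the unitary factors in the polar decompositions of the $g_j$ converge, and their limit $u(\varphi)$ depends only on $\varphi=(\varphi_1,\dots,\varphi_n)$.
\end{lemma}

\begin{proof}
Write $g_j=u_jP_j$ with $u_j$ unitary and $P_j$ positive. Pass to a subsequence along which $u_j\to u$, and along which orthonormal eigenbases of the $P_j$, ordered by decreasing eigenvalue, converge to $v_1,\dots,v_n$. Then $c_{k,j}\bigwedge^kP_j$ converges to a semipositive operator $\psi_k\neq0$, and $\varphi_k=(\bigwedge^ku)\,\psi_k$. In particular $\psi_k=(\varphi_k^\ast\varphi_k)^{1/2}$. The vector $v_1\wedge\dots\wedge v_k$ is an eigenvector of $\psi_k$ for its largest eigenvalue, so it lies in the image of $\psi_k$.

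Let $u'$ be a limit obtained in the same way from any sequence with the same $\varphi$. Then $(\bigwedge^ku')\,\psi_k=(\bigwedge^ku)\,\psi_k$. Hence $u^{-1}u'$ fixes $v_1\wedge\dots\wedge v_k$ for every $k$. A unitary map with this property is the identity.
\end{proof}

\begin{pro}\label{pro-CS}
We have $\cs_\rho(\nabla^H,\nabla^C)\to0$ as $\rho\to0$.
\end{pro}

\begin{proof}
The connection $\nabla^C$ is invariant under dilations and under $N_\rho$. So Lemma \ref{lem-model}(b) gives $\cs_\rho(\nabla^{H_0},\nabla^C)\to0$. It remains to show that $c(\rho)=\cs_\rho(\nabla^H,\nabla^{H_0})$ tends to $0$.

\emph{Step 1: the limit exists.} Let $\rho_j\to0$, and let $A$ be the annulus $e^{-1}<r<e$. After passing to a subsequence, C3 and Lemma \ref{lem-model}(b) give isometries from $m_{\rho_j}^\ast(F,H)$ and $m_{\rho_j}^\ast(F,H_0)$ to $(C,H_C)$ over $A$. They carry the two Chern connections to connections $\nabla_j$ and $\nabla_j'$, both converging smoothly to $\nabla^C$. The identity of $F$ becomes an automorphism $g_j$ of $C|_A$, holomorphic as a map from $\nabla'_j$ to $\nabla_j$. We have
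\begin{equation}\label{eq-cj}
c(\rho_j)=\cs_1(g_j^\ast\nabla_j,\nabla_j')=\cs_1(g_j^\ast\nabla_j,\nabla_j)+o(1).
\end{equation}
So the distance from $c(\rho)$ to $\frac16\ZZ$ tends to $0$. Since $c$ is continuous, it has a limit. It now suffices to find one sequence with $c(\rho_j)\to0$.

\emph{Step 2: choice of the sequence.} Let $\sigma_k$ be the identity map from $\bigwedge^k(F,H_0)$ to $\bigwedge^k(F,H)$, and put
\[
f_k(\tau)=\log\max_{r=e^{-\tau}}|\sigma_k| .
\]
Corollary \ref{coro-compare} gives $f_k(\tau)=o(\tau)$. Lemma \ref{lem-max} gives
\begin{equation}\label{eq-mono}
f_k(\tau')\leq f_k(\tau)+o(1)\qquad\text{for }\tau\leq\tau'\leq\tau+2,\ \tau\to\infty .
\end{equation}
The sum $f=\sum_kf_k$ is $o(\tau)$, so there are $\tau_j\to\infty$ with $f(\tau_j+1)-f(\tau_j-1)\geq-o(1)$. By \eqref{eq-mono}, the oscillation of every $f_k$ on $[\tau_j-1,\tau_j+1]$ then tends to $0$. Take $\rho_j=e^{-\tau_j}$.

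\emph{Step 3: the limit is zero.} The sections $e^{-f_k(\tau_j)}\bigwedge^kg_j$ are uniformly bounded on $A$. By elliptic estimates, a subsequence converges locally smoothly to a holomorphic endomorphism $\varphi_k$ of $\bigwedge^kC$. By Step 2, the maximum of $|\varphi_k|$ on every sphere in $A$ is $1$. Since $\nabla^C$ has zero mean curvature, $\Delta|\varphi_k|^2=2|\nabla^C\varphi_k|^2$. The strong maximum principle shows that $\varphi_k$ is parallel and nowhere zero.

Let $u_j$ be the unitary factor of $g_j$. For any sequence of points $y_j\to y$ of the unit sphere, Lemma \ref{lem-polar} gives $u_j(y_j)\to u(\varphi(y))$ in a local unitary trivialisation. So $u_j$ converges uniformly on the sphere to $u=u(\varphi)$. The map $\varphi\mapsto u(\varphi)$ commutes with unitary conjugation, so $u$ is parallel. For large $j$, the automorphism $g_j$ is homotopic to $u_j$, and hence to $u$. Therefore
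\[
c(\rho_j)=\cs_1(u^\ast\nabla_j,\nabla'_j)\to\cs_1(u^\ast\nabla^C,\nabla^C)=0 .\qedhere
\]
\end{proof}

\section{Chern--Weil integrals and $L^2$-cohomology}

\subsection{The Chern--Weil formula}

\begin{proof}[Proof of Theorem \ref{thm-CW}]
Let $\nabla^1$ be a smooth connection on $\hF$ that equals $\bigoplus_ip^\ast\nabla^{h_i}$ on each $\hat B$. Let $\psi$ be a cutoff function supported in $\hat B$ and equal to $1$ near $D$. On $X\setminus S$, define a connection $\nabla^2$ by adding $\bigoplus_i\mu_i\,\partial(\psi\log r^2)$ to $\nabla^1$ in each ball. Near $S$ it equals $\nabla^C$. By Stokes' theorem and Proposition \ref{pro-CS},
\[
\int_{X_\rho}\ch_3(F,H)-\int_{X_\rho}\ch_3(\nabla^2)\to0 .
\]

The form $\theta=\frac{\sqrt{-1}}{2\pi}\db\partial(\psi\log r^2)$ extends smoothly across $D_x$. By the Poincar\'e--Lelong formula it represents $[D_x]$. Since
\[
\ch(\nabla^2)=\ch(\nabla^1)+\sum_{x,i}p^\ast\ch(Q_i,h_i)\wedge(e^{\mu_i\theta}-1),
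\]
the form $\ch(\nabla^2)$ is smooth on $\hX$ and represents the class $\kappa$ of \eqref{eq-kappa}. So the limit exists and equals $\int_{\hX}\kappa_3$. The formula now follows from Proposition \ref{pro-average}, and the properties of $\delta_x(F)$ from Corollaries \ref{coro-delta} and \ref{coro-compare}.
\end{proof}

\subsection{The $L^2$ Dolbeault complex}

Near $S$, write $|\cdot|_{\mathrm{cyl}}$ and $dV_{\mathrm{cyl}}$ for the norm and the volume form defined by $H_C$ and the cylindrical metric $r^{-2}\omega$. Let $\AAA_s^q$ be the sheaf on $\hX$ of $F$-valued $(0,q)$-forms $\alpha$ such that $\alpha$ and $\db\alpha$ are locally square integrable off $D$, and locally have finite norm
\begin{equation}\label{eq-norm}
\int r^{2s}\,|\alpha|^2_{\mathrm{cyl}}\,dV_{\mathrm{cyl}}
\end{equation}
along $D$. Smooth functions on $\hX$ have bounded differential in the cylindrical metric, so these sheaves are fine. The next lemma is of a familiar type; compare \cite{Zu}.

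\begin{lemma}\label{lem-Dolb}
If $s$ is not critical, then $\AAA_s^\bullet$ is a resolution of $\hF_s$.
\end{lemma}

\begin{proof}
Off $D$ this is standard. Near a point of $D$, the cylindrical metric is equivalent to $|dt/t|^2+|dw|^2$. We use Lemma \ref{lem-model}(a) and the frame $t^{-\lfloor s+\mu(a)\rfloor}e_a$. This reduces us to scalar forms on a product $U^\ast\times U'$ of a punctured disc and a bidisc, with the measure $|t|^{2\nu-2}dV$. Here $\nu\in(0,1)$ is the fractional part of $s+\mu(a)$. A holomorphic function is square integrable near $t=0$ exactly when it extends across $t=0$. This settles degree $0$.

Let $\mathcal H=L^2(U^\ast,|t|^{2\nu-2}dV)$, and let $d=\bar t\,\partial/\partial\bar t$ act on its maximal domain in $\mathcal H$. Write $t=e^{\tau+\sqrt{-1}\vartheta}$ and conjugate $d$ by $e^{\nu\tau}$. On the whole cylinder $\CC^\ast$ it becomes the Fourier multiplier $\frac12(\sqrt{-1}\xi-\nu-k)$, with $\xi\in\mathbb R$ and $k\in\ZZ$, which is bounded away from zero. Extending functions by zero, we see that $d$ is surjective on $\mathcal H$. Let $P$ be the orthogonal projection onto $\ker d$, and let $K$ be the bounded right inverse of $d$ with values in $(\ker d)^\perp$. Then $Kd=1-P$ on the domain of $d$.

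Let $\alpha=(d\bar t/\bar t)\wedge\alpha_1+\alpha_2$ be a closed form of positive degree, where $\alpha_1,\alpha_2$ involve only $d\bar w$. Regard them as forms on $U'$ with values in $\mathcal H$. Closedness means that $d\alpha_2=\db_w\alpha_1$ and $\db_w\alpha_2=0$, as distributions in $w$. Hence $\db_wK\alpha_1=\alpha_2-P\alpha_2$, and so
\[
\alpha-\db(K\alpha_1)=P\alpha_2 .
\]
The right side is a $\db_w$-closed $L^2$ form on $U'$ with values in the Hilbert space $\ker d$. By H\"ormander's theorem, applied to its coefficients in an orthonormal basis, it has an $L^2$ primitive with values in $\ker d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-L2}]
Off $S$, the complex $\LL^\bullet$ is a resolution of $F$. Fix $x\in S$. Let $W^q_s$ be the space of germs at $x$ of $(0,q)$-forms for which \eqref{eq-norm} is finite. Let $L^q$ be the space of germs that are square integrable for $\omega$ and $H$. For a $(0,q)$-form, passing from $r^{-2}\omega$ to $\omega$ multiplies the integrand by $r^{6-2q}$. So Corollary \ref{coro-compare} gives
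\begin{equation}\label{eq-sandwich}
W^q_s\subset L^q\ \text{ for } s<3-q,\qquad L^q\subset W^q_s\ \text{ for } s>3-q .
\end{equation}
By Lemma \ref{lem-Dolb}, the complex $\pi_\ast\AAA_s^\bullet$ represents $F_s$ when $s$ is not critical.

In degree $0$ the cohomology of $\LL^\bullet$ is $F$, because $F$ is reflexive and its sections are bounded.

Let $\alpha\in L^q$ be closed, with $q\geq1$, and choose a non-critical $s\in(3-q,4-q)$. Then $\alpha\in W^q_s$, so $\alpha$ defines a class in $(R^q\pi_\ast\hF_s)_x$. If this class vanishes, then $\alpha$ has a primitive in $W^{q-1}_s$, which lies in $L^{q-1}$ by \eqref{eq-sandwich}. By Lemma \ref{lem-coh}, the class always vanishes for $q=2,3$. For $q=1$ it vanishes as soon as $\alpha$ is exact on a punctured neighbourhood of $x$.

Thus $\LL^\bullet$ has no cohomology above degree $1$, and its first cohomology sheaf $T$ injects into $R^1j_\ast j^\ast F$. By \eqref{eq-sandwich}, it contains $T_s$ for $s<2$ and is contained in $T_s$ for $s>2$. As $\hF_s$ is constant for $s\in[2,2+\varepsilon)$, we get $T_{2-}\subset T\subset T_2$. Corollary \ref{coro-delta} gives $T_x\neq0$.

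Suppose $T_{2-}=T_2$, and take $s$ slightly less than $2$. Both $\tau_{\leq1}\LL^\bullet$ and $\tau_{\leq1}\pi_\ast\AAA^\bullet_s$ map to the direct image under $j$ of the $L^2_{\mathrm{loc}}$ Dolbeault complex of $F$ on $X\setminus S$. Each maps quasi-isomorphically to the subcomplex formed by all sections in degree $0$ and the closed $(0,1)$-forms whose class lies in $T_2$. Also $F_s\to F_2$ is an isomorphism, by Lemma \ref{lem-coh}. So $\LL^\bullet\cong F_2$.

Finally, the sheaves $\LL^q$ are fine, so $H^q_{\max}$ is the hypercohomology of $\LL^\bullet$. The remaining assertions come from the triangle $F\to\LL^\bullet\to T[-1]$.
\end{proof}

Let $H^q_{\min}$ be the cohomology of the closure of $\db$ on smooth forms with compact support in $X\setminus S$.

\begin{coro}\label{coro-index}
Suppose that no slope $\mu_i$ is an integer, at any point of $S$. Then
\[
H^q_{\max}\cong\mathbb H^q(X,F_2),\qquad H^q_{\min}\cong\mathbb H^q(X,F_1),
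\]
and both are represented by harmonic forms. For $k=2$ and $k=1$ respectively, their Euler characteristics are
\[
\lim_{\rho\to0}\int_{X_\rho}\ch(F,H)\wedge\td(X,\omega)
+\sum_{0<\sigma<3}h^1(G_\sigma)\,\beta(\sigma)-\sum_{0<\sigma<k}h^1(G_\sigma).
\]
The last two terms depend only on the tangent cones.
\end{coro}

\begin{proof}
The values $1$ and $2$ are not critical, so Theorem \ref{thm-L2} gives the first isomorphism. A Hilbert complex with finite-dimensional cohomology has closed ranges, and so satisfies the Hodge theorem \cite{BL}. The Hodge star identifies the adjoint of the minimal complex of $F$ with the maximal complex of $F^\ast\otimes K_X$. The latter computes the hypercohomology of $(F^\ast)_2\otimes K_X$. By Lemma \ref{lem-dual} and Serre duality,
\[
H^q_{\min}\cong\mathbb H^{3-q}(X,(F^\ast)_2\otimes K_X)^\ast\cong\mathbb H^q(X,F_1).
\]

For $i\leq2$, write $\td_{3-i}(X,\omega)=d\phi$ near each point of $S$, with $\phi=O(r)$. Subtracting the differential of a cutoff of $\phi$, we make this Todd form vanish near $S$. By C2, the resulting boundary term is $O(\rho^{6-2i})$. So the terms of the integral involving $\ch_i$ with $i\leq2$ take their cohomological values. By Theorem \ref{thm-CW}, the limit is therefore $\chi(X,F)-\sum_x\delta_x(F)$.

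On the other hand, $\chi(F_k)=\chi(X,F)-\ell(T_k)$. The formula follows from \eqref{eq-delta} and Lemma \ref{lem-coh}, since the terms $\ell(T_0)$ cancel. Finally, $h^1(G_\sigma)=-\chi(G_\sigma)$ depends only on the $Q_i$.
\end{proof}

\subsection{Examples}

Let $E$ be a semistable bundle of slope $\mu$ on $\PP^2$ whose stable factors are locally free. Let $F$ be the reflexive extension of $p^\ast E$ across the origin. Then $\hF=p^\ast E$ is optimal, and
\[
T_s=\bigoplus_{k+\mu\geq-s}H^1(\PP^2,E(k)).
\]

\begin{example}
The cokernel of $(z_1,z_2,z_3):\OO\to\OO^3$ comes from $E=T_{\PP^2}(-1)$. The length of $T_s$ jumps once, from $0$ to $1$ at $s=3/2$, so $\delta=1/2$. If all the singular points of $F$ are of this type, then the minimal and maximal Euler characteristics differ by the number of singular points.
\end{example}

\begin{example}
Let $E$ be the exceptional bundle of rank $5$ with resolution
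\[
0\to\OO(-1)^3\to\OO^8\to E\to0,
\]
which is stable of slope $3/5$ \cite{DL}. The same matrix of linear forms defines a reflexive sheaf $F$ on $\PP^3$ with one singular point. It is stable, because it restricts to $E$ on a general plane, and $\ch_3(F)=1/2$.

Here $T_0=0$, and the jumps in $(0,3)$ are $h^1(E(-2))=3$ at $\sigma=7/5$ and $h^1(E(-3))=1$ at $\sigma=12/5$. So
\[
\delta=3\cdot\tfrac{431}{750}+\tfrac{9}{250}=\tfrac{44}{25}.
\]
For any K\"ahler form on $\PP^3$, the Bando--Siu metric of $F$ therefore has
\[
\lim_{\rho\to0}\int_{X_\rho}\ch_3(F,H)=-\tfrac{63}{50}.
\]
\end{example}

\begin{example}\label{ex-cone}
Let $Q$ be a stable bundle of rank two on $\PP^2$ with $c_1=0$ and $c_2=3$, so that $h^1(Q)=1$. Let $E$ be the nonsplit extension of $\OO$ by $Q$. The singularities defined by $E$ and by $Q\oplus\OO$ have the same tangent cone, and the sum in \eqref{eq-delta} is the same for both. But $h^1(E)=0$, and $h^1(E(k))\leq h^1(Q(k))$ for $k\geq1$. Hence $\ell(T_0)$ is smaller for $E$, and the two values of $\delta$ differ by a nonzero integer.
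\end{example}

\end{document}
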